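\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rp}{\mathbb{R}_{\geqslant0}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sharp ergodic rates for JCIR and CBI processes]{Sharp ergodic rates for the jump-diffusion CIR process and for branching processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J25, 37A25; Secondary 60J35, 60J80}
\keywords{CIR model with jumps, CBI process, exponential ergodicity, total variation, two-sided estimates}

\begin{abstract}
We determine the total variation distance between the jump-diffusion CIR process and its invariant distribution, up to constants that depend neither on time nor on the starting point. In particular, the process is exponentially ergodic if and only if its big jumps have a moment of some positive order. Contrary to statements in the literature, a logarithmic moment is not enough. More generally, we characterize ergodicity and exponential ergodicity of all non-degenerate one-dimensional CBI processes and compute the optimal exponent. Neither Grey's condition nor any regularity of the jump measures is needed.
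\end{abstract}

\maketitle

\section{Introduction}

The jump-diffusion CIR (JCIR) process is the non-negative solution of
\begin{equation}\label{sde}
\dd X_t=(a-bX_t)\dd t+\sigma\sqrt{X_t}\,\dd B_t+\dd J_t .
\end{equation}
Here $a\ge0$, $b,\sigma>0$, $B$ is a Brownian motion, and $J$ is an independent driftless subordinator with L\'evy measure $\nu$. For a Markov process on $\Rp$ with transition kernels $P_t$ and a unique invariant distribution $\pi$, put
\[
d(t,x):=\|P_t(x,\cdot)-\pi\|,
\]
where $\|\mu\|:=|\mu|(\Rp)$. Such a process is \emph{ergodic} if $d(t,x)\to0$ for every $x$. It is \emph{exponentially ergodic} if there is $\delta>0$ such that $d(t,x)=O(e^{-\delta t})$ for every $x$.

These properties enter the statistical analysis of the model. For $a>0$, Jin, Kremer and R\"udiger \cite[Theorem 1.2]{JKR} proved that a logarithmic moment of the big jumps gives ergodicity, and that a power moment gives exponential ergodicity with an unspecified exponent. Our first result shows that both conditions are necessary and identifies the distance itself. We write $f\asymp g$ if $f/g$ lies between two positive constants.

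\begin{thm}\label{T1}
Let $X$ be the JCIR process \eqref{sde} with $(a,\nu)\ne(0,0)$.
\begin{enumerate}
\item[(a)] $X$ is ergodic if and only if $\int_{\{z>1\}}\log z\,\nu(\dd z)<\infty$.
\item[(b)] $X$ is exponentially ergodic if and only if $\int_{\{z>1\}}z^\kappa\nu(\dd z)<\infty$ for some $\kappa>0$.
\item[(c)] If $X$ is ergodic then, uniformly in $t\ge0$ and $x\ge0$, with $u=e^{-bt}$,
\[
d(t,x)\asymp1\wedge\bigg(u\Big|bx-a-\int_{\{z\le1/u\}}z\,\nu(\dd z)\Big|+u^2+\int_0^\infty\log(1+u^2z^2)\nu(\dd z)\bigg).
\]
\end{enumerate}
\end{thm}

Exponential ergodicity under the logarithmic moment alone is asserted in \cite[Theorem 5.7, Remark 5.8]{FJKR1} and \cite[Theorem 1.3]{FJKR2} (we refer to the arXiv versions). Both statements cover \eqref{sde} with $2a>\sigma^2$, so by part (b) they do not hold in that generality. For instance, if $\nu((z,\infty))\sim(\log z)^{-2}$, then $d(t,x)\sim2/(b^2t)$; see Example \ref{ex}.

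We obtain Theorem \ref{T1} from results on continuous-state branching processes with immigration (CBI processes). Let
\begin{align*}
\Psi(u)&=bu+\tfrac12\sigma^2u^2+\int_0^\infty(e^{-uz}-1+uz)m(\dd z),\\
\Phi(u)&=au+\int_0^\infty(1-e^{-uz})\nu(\dd z),
\end{align*}
where $a,b,\sigma\ge0$ and $m,\nu$ are measures on $(0,\infty)$ that integrate $z\wedge z^2$ and $z\wedge1$, respectively. The CBI process with these mechanisms \cite{KW} is defined by
\begin{equation}\label{cbi}
\int e^{-\lambda y}P_t(x,\dd y)=\exp\Big\{-xv_t(\lambda)-\int_0^t\Phi(v_s(\lambda))\dd s\Big\},
\end{equation}
where $\partial_tv_t(\lambda)=-\Psi(v_t(\lambda))$ and $v_0(\lambda)=\lambda$. The JCIR process is the case $m=0$, $b,\sigma>0$. \emph{We assume throughout that $\Psi\not\equiv0$, $\Phi\not\equiv0$ and $(\sigma,m,\nu)\neq(0,0,0)$.} Among CBI processes with an invariant distribution, this excludes only the deterministic ones and those without immigration. Put
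\[
G(u):=\int_0^u\frac{\Phi(r)}{\Psi(r)}\dd r,\qquad w_t:=v_t(1),\qquad \bar x:=\lim_{u\downarrow0}\frac{\Phi(u)}{\Psi(u)}\in(0,\infty].
\]
When $\pi$ exists, $\bar x$ is its mean. Two further quantities govern the rate. The first is the moment index
\[
\kappa(\mu):=\sup\Big\{\kappa\ge0:\int_{\{z>1\}}z^\kappa\mu(\dd z)<\infty\Big\}.
\]
The second involves \emph{Grey's condition} $\int_1^\infty\dd u/\Psi(u)<\infty$, which holds whenever $\sigma>0$. With $D:=b+\int z\,m(\dd z)$, let
\[
\theta:=\begin{cases}\infty&\text{if Grey's condition holds},\\
\|\nu\|+a\|m\|/D&\text{otherwise}.\end{cases}
\]
Here $\|m\|/D:=\infty$ if $\|m\|=\infty$, and $0\cdot\infty:=0$. Our assumptions give $\theta>0$.

\begin{thm}\label{T2}
Let $X$ be a CBI process as above.
\begin{enumerate}
\item[(a)] $X$ is ergodic if and only if $G(1)<\infty$.
\item[(b)] $X$ is exponentially ergodic if and only if $b>0$ and $\kappa(\nu)>0$.
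\item[(c)] If $G(1)<\infty$ and $b>0$, then
\[
\sup\{\delta\ge0:d(t,x)=O(e^{-\delta t})\}=
\begin{cases}\min\{\theta,\ b,\ b\kappa(\nu)\},&x\ne\bar x,\\
\min\{\theta,\ 2b,\ b\kappa(\nu+m)\},&x=\bar x.\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
Assume $G(1)<\infty$.
\begin{enumerate}
\item[(a)] If $\theta>2b$ then, uniformly in $t\ge0$ and $x\ge0$,
\[
d(t,x)\asymp1\wedge\max_{0\le u\le w_t}|G(u)-xu|.
\]
\item[(b)] If $\theta>b$ and $x\ne\bar x$ is fixed, then $d(t,x)\asymp G(w_t)$ for $t\ge0$.
\end{enumerate}
\end{thm}

Part (a) applies under Grey's condition, when $\nu$ is infinite, and in the critical case $b=0$. By Theorem \ref{T2}(c), the thresholds $2b$ and $b$ cannot be lowered. Our next result gives the leading constant as well.

\begin{thm}\label{T4}
Assume $G(1)<\infty$ and fix $x\ge0$. Suppose either that $b=0$, or that $b>0$ and $|G(u)-xu|$ varies regularly as $u\downarrow0$ with an index $\alpha\in[0,\theta/b)$.
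\begin{enumerate}
\item[(a)] If $b=0$ or $\alpha=0$, then $d(t,x)\sim2G(w_t)$ as $t\to\infty$.
\item[(b)] Otherwise $(P_t(x,\cdot)-\pi)/(G(w_t)-xw_t)$ converges in total variation to a signed measure with Laplace transform $\exp\{-G(\lambda)+\alpha b\int_1^\lambda\dd u/\Psi(u)\}$.
\end{enumerate}
\end{thm}

For small $\theta$, Theorem \ref{T5} gives the exact order of $d(t,x)$ if $\theta<b(1\wedge\kappa(\nu))$. For $x\neq\bar x$ it gives the order within a factor $1+t$ in all remaining cases. For $x=\bar x$ and $b\le\theta\le2b$, we obtain in general only the exponent.

We now describe the closest earlier work. The condition $G(1)<\infty$ is Pinsky's criterion for weak convergence \cite{P,KRM}. Under Grey's condition, exponential ergodicity was proved by Li and Ma \cite{LM} for $\nu=0$ and by Li \cite{L} for immigration with finite mean. Chazal, Loeffen and Patie \cite{CLP} derived rates for a class of CBI processes by refining Ogura's spectral expansion. Li, Li, Wang and Zhou \cite{LLWZ} allow competition, and assume a Lyapunov function together with either Grey's condition or an overlap between the jump measures and their translates. Chen and Ma \cite{CM} treat $\sigma=0$, $\nu=0$ without Grey's condition, under regularity assumptions on $m$, and give coupling bounds also for $b=0$. For Ornstein--Uhlenbeck processes ($\sigma=0$, $m=0$), the sufficiency of a power moment goes back to Masuda \cite{M} and Kulik \cite{K}. For such processes with compound Poisson noise, Fort and Roberts \cite[Lemma 17]{FR} proved its necessity, and subexponential upper bounds appear in \cite{FR,DFG}.

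Our lower bounds come from Laplace transforms. For the upper bounds we first estimate $P_t(x,\cdot)-\pi$ on smooth test functions. We then pass to total variation by an inequality of the classical Doeblin--Fortet type. As in \cite{JKR}, we use a convolution decomposition of $P_t(x,\cdot)$. When Grey's condition fails, the smoothing comes from the absolute continuity of the L\'evy measure of $\pi$, due to Keller-Ressel and Mijatovi\'c \cite{KRM}.

Section \ref{S2} collects basic facts and a lemma on $\pi$. Section \ref{S3} proves the smoothing inequality. Theorem \ref{T3} is proved in Section \ref{S4}, Theorems \ref{T2} and \ref{T1} in Section \ref{S5}, and Theorem \ref{T4} in Section \ref{S6}. Section \ref{S7} treats small $\theta$.

\section{Preliminaries and notation}\label{S2}

\subsection{Notation}
Functions and measures live on $\Rp$. We write $\mu(f)=\int f\dd\mu$ and $\widehat\mu(\lambda)=\int e^{-\lambda y}\mu(\dd y)$. The space $C_b^j$ consists of the functions with bounded continuous derivatives of orders $0,\dots,j$. We put
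\[
\|f\|_{C^2}:=\max_{j\le2}\|f^{(j)}\|_\infty,\qquad\|\mu\|_*:=\sup\{|\mu(f)|:\|f\|_{C^2}\le1\}.
\]
Constants $C$ may change from line to line. They never depend on $t$, and depend on $x$ only where $x$ has been fixed.

\subsection{CBI processes}
We have $\int_{v_t(\lambda)}^\lambda\dd u/\Psi(u)=t$. Hence $w_t\downarrow0$, and for $t>0$ the limit $v_t(\infty)$ is finite exactly under Grey's condition. Since $\Psi(u)/u\downarrow b$ as $u\downarrow0$, we have $w_{t+s}/w_t\to e^{-bs}$ as $t\to\infty$ and, for every $\varepsilon>0$,
\begin{equation}\label{w}
e^{bs}\le w_{t-s}/w_t\le C_\varepsilon e^{(b+\varepsilon)s},\qquad0\le s\le t.
\end{equation}
Let $Q_t$ be the kernel \eqref{cbi} without immigration, and let $p_t:=P_t(0,\cdot)$. Then $P_t(x,\cdot)=Q_t(x,\cdot)*p_t$. For fixed $t$, the laws $Q_t(x,\cdot)$ form a convolution semigroup in $x$, with Laplace exponent
\[
v_t(\lambda)=h_t\lambda+\int_0^\infty(1-e^{-\lambda z})l_t(\dd z).
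\]

We use the following facts from \cite[Theorem 2.6, Corollary 2.8, Theorem 3.1]{KRM}. A unique invariant distribution $\pi$ exists if and only if $G(1)<\infty$. For $b>0$ this is equivalent to $\int_{\{z>1\}}\log z\,\nu(\dd z)<\infty$. If $G(1)<\infty$, then $\widehat\pi=e^{-G}$ and
\[
G(u)=\gamma u+\int_0^\infty(1-e^{-uz})N(\dd z),
\]
with $\gamma\ge0$ and an \emph{absolutely continuous} L\'evy measure $N$.

From now on we assume $G(1)<\infty$. We have $N\ne0$, since otherwise $\Phi=\gamma\Psi$ would be both concave and convex, forcing $(\sigma,m,\nu)=(0,0,0)$. So $G$ is strictly concave. The law $p_t$ is infinitely divisible, with Laplace exponent
\begin{equation}\label{Gt}
G_t(\lambda):=\int_0^t\Phi(v_s(\lambda))\dd s=G(\lambda)-G(v_t(\lambda)).
\end{equation}
Denote its drift by $\gamma_t$ and its L\'evy measure by $N_t$. As $G\circ v_t$ is also the exponent of a subordinator, $N_t\le N$. Thus $N_t$ is absolutely continuous.

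\subsection{The invariant distribution}
Define
\[
H_x(u):=G(u)-xu,\qquad M_x(u):=\max_{[0,u]}|H_x|,\qquad K(u):=G(u)-uG'(u).
\]
Then $K(u)=\int k(uz)N(\dd z)$, where $k(s):=\int_0^sre^{-r}\dd r$ satisfies
\[
\tfrac14(1\wedge s^2)\le k(s)\le1\wedge s^2,\qquad s^2e^{-s}\le2k(s),\qquad k(cs)\le c^2k(s)\quad(c\ge1).
\]

\begin{lem}\label{LM}
For all $x\ge0$ and $u>0$ the following hold.
\begin{enumerate}
\item[(i)] $M_x(u)\le u|G'(u)-x|+K(u)\le43M_x(u)$.
\item[(ii)] $M_x(cu)\le129c^2M_x(u)$ for $c\ge1$.
\item[(iii)] If $g\in C_b^2$ and $\|g^{(j)}\|_\infty\le u^j$ for $j=0,1,2$, then $|\pi(g)-g(x)|\le CM_x(u)$, with an absolute constant $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By concavity, for $0\le r\le u$,
\[
0\wedge H_x(u)\le H_x(r)\le K(u)+rH_x'(u),
\]
and $H_x(u)=K(u)+uH_x'(u)$. This gives the first inequality. Next,
\[
3M_x(u)\ge2H_x(u/2)-H_x(u)=\int(1-e^{-uz/2})^2N(\dd z)\ge K(u)/7 .
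\]
So $K(u)\le21M_x(u)$ and $u|H_x'(u)|\le22M_x(u)$.

(ii) We have $K(cu)\le c^2K(u)$ and
\[
0\le u(G'(u)-G'(cu))\le(c-1)\int u^2z^2e^{-uz}N(\dd z)\le2(c-1)K(u).
\]
Hence the middle term in (i) grows at most by the factor $3c^2$ when $u$ is replaced by $cu$.

(iii) Let $S$ be a subordinator with exponent $G$, and put $Y_r:=(1-r)x+S_r$ for $r\in[0,1]$. Then $Y_0=x$ and $Y_1$ has law $\pi$. Since $G'(u)=\gamma+\int ze^{-uz}N(\dd z)$, Dynkin's formula gives
\begin{multline}\label{dynkin}
\pi(g)-g(x)=\int_0^1\mathbb E\Big[(G'(u)-x)g'(Y_r)\\
+\int\big(g(Y_r+z)-g(Y_r)-ze^{-uz}g'(Y_r)\big)N(\dd z)\Big]\dd r .
\end{multline}
By Taylor's formula, the inner integrand is at most $3(1\wedge u^2z^2)\le12k(uz)$ in absolute value. Now apply (i).
\end{proof}

Since $H_x(u)/G(u)\to1-x/\bar x$ as $u\downarrow0$, for fixed $x\neq\bar x$ we also have
\begin{equation}\label{MG}
M_x(u)\asymp G(u),\qquad0<u\le1 .
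\end{equation}

\section{Smoothing properties of the transition kernels}\label{S3}

The generator of the convolution semigroup $(Q_t(x,\cdot))_{x\ge0}$ is
\[
L_tf(y):=h_tf'(y)+\int(f(y+z)-f(y))l_t(\dd z).
\]
Since $z\wedge2\le3(1-e^{-z})$, we have $\|L_tf\|_\infty\le3w_t(\|f\|_\infty\vee\|f'\|_\infty)$. For $f\in C_b^1$, Dynkin's formula gives $(Q_tf)'=Q_tL_tf$. Moreover, $L_t$ maps $C_b^2$ into $C_b^1$ and commutes with translations and differentiation. Therefore, for $f\in C_b^2$ and $j=0,1,2$,
\begin{equation}\label{der}
(Q_tf)^{(j)}=Q_tL_t^jf,\quad(P_tf)^{(j)}=P_tL_t^jf,\quad\|L_t^jf\|_\infty\le(3w_t)^j\|f\|_{C^2}.
\end{equation}
The next lemma explains the definition of $\theta$.

\begin{lem}\label{Lsing}
Suppose that Grey's condition fails. Then, for $t>0$,
\begin{equation}\label{hl}
h_t=e^{-Dt},\qquad\|l_t\|=(1-e^{-Dt})\|m\|/D,
\end{equation}
and the singular part of $p_t$ has mass at most $e^{-\|N_t\|}$. Moreover, $\|N_t\|\le\theta t$, and $\|N_t\|/t\to\theta$ as $t\to\infty$.
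\end{lem}

\begin{proof}
We have $\sigma=0$, $v_s(\infty)=\infty$ and $\Psi(u)/u\uparrow D$ as $u\uparrow\infty$. Letting $\lambda\to\infty$ in $v_t(\lambda)/\lambda=\exp\{-\int_0^t\Psi(v_s(\lambda))/v_s(\lambda)\,\dd s\}$ gives $h_t=e^{-Dt}$. If $D=\infty$, then $\|m\|=\infty$ and $\|l_t\|=v_t(\infty)=\infty$. If $D<\infty$, variation of constants gives
\[
v_t(\lambda)-h_t\lambda=\int_0^te^{-D(t-s)}\int(1-e^{-zv_s(\lambda)})m(\dd z)\dd s,
\]
and we let $\lambda\to\infty$ again. This proves \eqref{hl}.

Since $Q_s(z,\{0\})=0$ for $z>0$, the L\'evy measure of $\Phi\circ v_s$ is $\nu Q_s+al_s$. Thus $\|N_t\|=\int_0^t(\|\nu\|+a\|l_s\|)\dd s$, which gives the last two assertions.

For $\varepsilon>0$, the compound Poisson law with L\'evy measure $N_t|_{(\varepsilon,\infty)}$ is a convolution factor of $p_t$. This factor is absolutely continuous apart from an atom of mass $\exp\{-N_t((\varepsilon,\infty))\}$. Letting $\varepsilon\downarrow0$ bounds the singular part.
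\end{proof}

\begin{prop}\label{Psm}
Let $0<\vartheta<\theta$. For every sufficiently large $T$ there is a sub-Markov kernel $\widetilde P$ such that, for all bounded Borel functions $f$,
\[
\|\widetilde Pf\|_{C^2}\le C_T\|f\|_\infty,\qquad\|P_Tf-\widetilde Pf\|_\infty\le e^{-\vartheta T}\|f\|_\infty .
\]
Consequently, every finite signed measure $\mu$ satisfies
\begin{equation}\label{DF}
\|\mu P_T\|\le e^{-\vartheta T}\|\mu\|+C_T\|\mu\|_* .
\end{equation}
\end{prop}

\begin{proof}
Under Grey's condition, $h_T=0$ and $l_T$ is finite. Then $L_T$ is a bounded operator on bounded Borel functions, and $P_Tf(x)=p_T(e^{xL_T}f)$. So $(P_Tf)^{(j)}=P_TL_T^jf$ for all such $f$, and we take $\widetilde P=P_T$.

Otherwise, by Lemma \ref{Lsing}, the singular part of $p_T$ has mass less than $e^{-\vartheta T}$ for large $T$. Approximate the density of the remaining part in $L^1$. This yields a non-negative $\varphi\in C_c^\infty((0,\infty))$ with $\int\varphi\le1$ and $\|p_T-\varphi(z)\dd z\|\le e^{-\vartheta T}$. The function $f_\varphi(y):=\int f(y+z)\varphi(z)\dd z$ satisfies $\|f_\varphi\|_{C^2}\le C_T\|f\|_\infty$. By \eqref{der}, the kernel $\widetilde Pf:=Q_Tf_\varphi$ has the required properties.
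\end{proof}

\section{Two-sided estimates}\label{S4}

Put $\rho(t,x):=1\wedge M_x(w_t)$.

\begin{prop}\label{Pmain}
Let $0<\vartheta<\theta$. For all $t,x\ge0$,
\[
\tfrac12e^{-G(1)}\rho(t,x)\le d(t,x)\le C_\vartheta\sup_{0\le s\le t}e^{-\vartheta s}\rho(t-s,x).
\]
\end{prop}

\begin{proof}
By \eqref{cbi} and \eqref{Gt},
\begin{equation}\label{lap}
\int e^{-\lambda y}\big(P_t(x,\dd y)-\pi(\dd y)\big)=e^{-G(\lambda)}\big(e^{H_x(v_t(\lambda))}-1\big).
\end{equation}
As $\lambda$ runs through $[0,1]$, $v_t(\lambda)$ runs through $[0,w_t]$. Since $|e^s-1|\ge\frac12(1\wedge|s|)$, the lower bound follows.

Let $\|f\|_{C^2}\le1$. By \eqref{der}, Lemma \ref{LM}(iii) applies to $g=P_tf/9$ with $u=w_t$. As $\pi(P_tf)=\pi(f)$, we get $\|P_t(x,\cdot)-\pi\|_*\le C\rho(t,x)$. Choose $\vartheta'\in(\vartheta,\theta)$ and a corresponding $T$ in Proposition \ref{Psm}. Applying \eqref{DF} $n=\lfloor t/T\rfloor$ times gives
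\[
d(t,x)\le2e^{-\vartheta'nT}+C\sum_{j=1}^ne^{-\vartheta'(j-1)T}\rho(t-jT,x).
\]
Since $\vartheta'>\vartheta$, the sum is at most a constant times the asserted supremum. So is the first term, because $\rho(0,x)\ge1\wedge(K(1)/43)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{LM}(ii) and \eqref{w},
\[
\rho(t-s,x)\le C_\varepsilon e^{2(b+\varepsilon)s}\rho(t,x).
\]
So (a) follows from Proposition \ref{Pmain} with $\vartheta=2(b+\varepsilon)<\theta$. For (b), argue in the same way using \eqref{MG} and $G(cu)\le cG(u)$ for $c\ge1$, with $\vartheta=b+\varepsilon<\theta$.
\end{proof}

When $\theta<\infty$ there is a second lower bound. In this case $v_t$ is a bijection of $\Rp$, and we define
\begin{equation}\label{q}
q_t(u):=\exp\{\gamma_t\lambda-G_t(\lambda)\},\qquad\text{where }\lambda=v_t^{-1}(u).
\end{equation}
The function $q_t$ is non-increasing, and $q_t\ge e^{-\|N_t\|}\ge e^{-\theta t}$. Both $P_t(x,\cdot)$ and $\pi=p_t*(\pi Q_t)$ are carried by $[\gamma_t,\infty)$, where $e^{-\lambda(y-\gamma_t)}\le1$. Integrating this function against their difference, we obtain
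\begin{equation}\label{low2}
d(t,x)\ge q_t(u)\,|e^{-xu}-e^{-G(u)}|,\qquad u>0.
\end{equation}
By strict concavity of $G$, the last factor vanishes for at most one $u>0$.

\section{Ergodicity and exponential ergodicity}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) The condition $G(1)<\infty$ is necessary for $\pi$ to exist. If it holds, then $\rho(t,x)\to0$ and $\rho\le1$, so $d(t,x)\to0$ by Proposition \ref{Pmain}.

(c) Fix $x$, and allow $b=0$ for the moment. Let $\delta(x)$ be the supremum in (c), and put
\[
\alpha(x):=\sup\{\alpha\ge0:M_x(u)=O(u^\alpha)\text{ as }u\downarrow0\}.
\]
Lemma \ref{LM}(ii) gives $\alpha(x)\le2$. We claim that
\begin{equation}\label{exp}
\delta(x)=\theta\wedge b\alpha(x).
\end{equation}
If $M_x(u)=O(u^\alpha)$, then $\rho(t,x)=O(e^{-\alpha bt})$. Proposition \ref{Pmain} then gives $\delta(x)\ge\vartheta\wedge\alpha b$ for all $\vartheta<\theta$. Conversely, let $d(t,x)=O(e^{-\delta t})$. Then $\delta\le\theta$ by \eqref{low2}. Also, Proposition \ref{Pmain} and \eqref{w} give $M_x(w_t)=O(w_t^{\delta/(b+\varepsilon)})$, so that $\delta\le(b+\varepsilon)\alpha(x)$ for all $\varepsilon>0$. This proves \eqref{exp}.

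Now let $b>0$, so that $bu\le\Psi(u)\le\Psi(1)u$ for $u\le1$. For such $u$,
\[
\frac{\Phi(u)}{\Psi(1)}\le uG'(u)\le G(u)\le\frac1b\int_0^u\frac{\Phi(r)}r\dd r .
\]
We have $\Phi(u)=O(u^\alpha)$ for $\alpha<1\wedge\kappa(\nu)$. On the other hand, $\Phi(u)\ge\Phi(1)u$ and $\Phi(u)\ge\frac12\nu((1/u,\infty))$. With \eqref{MG}, this gives $\alpha(x)=1\wedge\kappa(\nu)$ for $x\ne\bar x$.

If $x=\bar x<\infty$, then $b\bar x=a+\int z\,\nu(\dd z)$, and
\[
\Xi(u):=\bar x\Psi(u)-\Phi(u)\asymp\sigma^2u^2+\int(uz\wedge u^2z^2)(\nu+m)(\dd z).
\]
Here $M_{\bar x}(u)=\int_0^u\Xi(r)/\Psi(r)\,\dd r$ has a non-decreasing integrand. Hence, for $u\le1$,
\[
\Xi(u/2)/\Psi(1)\le M_{\bar x}(u)\le\Xi(u)/b.
\]
We have $\Xi(u)=O(u^\alpha)$ whenever $\alpha\in[1,2]$ and $\int_{\{z>1\}}z^\alpha(\nu+m)(\dd z)<\infty$, which includes $\alpha=1$. Also $u^2+(\nu+m)((1/u,\infty))\le C\,\Xi(u)$. Thus $\alpha(\bar x)=2\wedge\kappa(\nu+m)\ge1$.

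(b) If $b>0$ and $\kappa(\nu)>0$, then $G(1)<\infty$ and $\delta(x)\ge\min\{\theta,b,b\kappa(\nu)\}>0$ for all $x$. Conversely, exponential ergodicity gives $\delta(0)>0$. Then $b>0$ by \eqref{exp}, and $\kappa(\nu)>0$ by (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Parts (a) and (b) are contained in Theorem \ref{T2}. For (c), put $c_0:=\sigma^2/(2b)$, so that $\Psi(u)=bu(1+c_0u)$. Then $\theta=\infty$ and
\[
w_t=\frac{e^{-bt}}{1+c_0(1-e^{-bt})}\asymp e^{-bt}.
\]
By Theorem \ref{T3}(a) and Lemma \ref{LM}, uniformly in $t$ and $x$,
\[
d(t,x)\asymp1\wedge\big(u|G'(u)-x|+K(u)\big),\qquad u=e^{-bt}.
\]
Let $\Lambda(u):=u^2+\int\log(1+u^2z^2)\nu(\dd z)$. It suffices to prove that, for $0<u\le1$,
\begin{equation}\label{two}
K(u)\asymp\Lambda(u),\qquad u\Big|bG'(u)-a-\int_{\{z\le1/u\}}z\,\nu(\dd z)\Big|\le C\Lambda(u).
\end{equation}
The Cauchy--Schwarz inequality on $\{z>1\}$ gives $\Phi(u)\le C\Lambda(u)^{1/2}$. Hence
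\begin{equation}\label{OU}
0\le\Phi(r)/r-bG'(r)\le c_0\Phi(u)\le C\Lambda(u)^{1/2},\qquad0<r\le u.
\end{equation}
Since $u\le\Lambda(u)^{1/2}$ and $|1-e^{-s}-s\mathbf 1_{\{s\le1\}}|\le1\wedge s^2$, the second estimate in \eqref{two} follows. Next, put
\[
K_0(u):=\int_0^u\frac{\Phi(r)}r\dd r-\Phi(u)=\int\nu(\dd z)\int_0^{uz}\frac{k(s)}s\dd s .
\]
The bounds on $k$ give $u^2+K_0(u)\asymp\Lambda(u)$. By \eqref{OU}, $|bK(u)-K_0(u)|\le Cu\Lambda(u)^{1/2}$. Therefore $K\le C\Lambda$ and $\Lambda\le C(u^2+K+u\Lambda^{1/2})$. The latter implies $\Lambda\le C(u^2+K)$. As $K(u)\ge u^2K(1)$, we get $\Lambda\le CK$.
\end{proof}

\section{Exact asymptotics}\label{S6}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\beta:=\alpha b$, with $\beta:=0$ if $b=0$. Fix $\vartheta\in(\beta,\theta)$ and put $r(t):=H_x(w_t)$. By strict concavity, $|H_x|$ is strictly increasing near $0$. So $\rho(t,x)=|r(t)|>0$ for large $t$, and for such $t$ we define
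\[
\mu_t:=(P_t(x,\cdot)-\pi)/r(t).
\]

\emph{Step 1: vague convergence.} If $\beta=0$, then $\bar x=\infty$, so that $r(t)\sim G(w_t)$ and $w_t=o(r(t))$. In all cases,
\begin{equation}\label{ratio}
r(t+s)/r(t)\to e^{-\beta s}\quad\text{as }t\to\infty,\qquad s\in\mathbb R .
\end{equation}
For $b>0$ this follows from regular variation. For $b=0$ it follows from the concavity of $G$ and $w_{t+s}/w_t\to1$. As $\rho(\cdot,x)$ is positive and monotone, \eqref{ratio} implies $\rho(t-s,x)\le Ce^{\vartheta s}\rho(t,x)$. Proposition \ref{Pmain} now shows that $\Gamma:=\limsup_t\|\mu_t\|$ is finite.

Put $\tau(\lambda):=\int_\lambda^1\dd u/\Psi(u)$, so that $v_t(\lambda)=w_{t+\tau(\lambda)}$ for large $t$. By \eqref{lap} and \eqref{ratio}, $\widehat\mu_t(\lambda)\to e^{-G(\lambda)-\beta\tau(\lambda)}$ for all $\lambda>0$. By the Stone--Weierstrass theorem, there is a finite signed measure $\eta$ with this transform such that $\mu_t(f)\to\eta(f)$ for all continuous $f$ vanishing at infinity.

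\emph{Step 2: proof of} (a). Here $\eta=\pi$. Since $\mu_t(1)=0$, we have $\|\mu_t\|=2\sup_{0\le f\le1}\mu_t(f)$. Thus $\liminf_t\|\mu_t\|\ge2$.

Let $0\le g\le1$ and $\|g\|_{C^2}\le A$. For every $\lambda>0$,
\[
g(y)-g(y+z)\le1\wedge Az\le\frac{1-e^{-\lambda z}}{1-e^{-\lambda/A}} .
\]
Using \eqref{der} and $\pi=p_t*(\pi Q_t)$, we obtain
\[
P_tg(x)-\pi(g)\le3Axw_t+p_t(g)-\pi(g)\le3Axw_t+\frac{G(v_t(\lambda))}{1-e^{-\lambda/A}} .
\]
Divide by $r(t)$, and let $t\to\infty$ and then $\lambda\to\infty$. This gives $\limsup_t\sup_g\mu_t(g)\le1$ for every $A$. We apply this to $g=\widetilde Pf$ from Proposition \ref{Psm}, where $0\le f\le1$. Since
\begin{equation}\label{shift}
\mu_{t+T}=\frac{r(t)}{r(t+T)}\,\mu_tP_T,
\end{equation}
it follows that $\Gamma\le2(1+\Gamma e^{-\vartheta T})$. Letting $T\to\infty$ proves (a).

\emph{Step 3: tightness for $\beta>0$.} We claim that
\begin{equation}\label{tight}
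\lim_{R\to\infty}\limsup_{t\to\infty}\sup\{|\mu_t(f)|:\|f\|_{C^2}\le1,\ f=0\text{ on }[0,3R]\}=0 .
\end{equation}
For $R\ge1$ put $\varepsilon_R:=e^{-b\tau(1/R)}+G(1/R)$, which tends to $0$ as $R\to\infty$. By \eqref{w}, $v_t(1/R)\le\varepsilon_Rw_t$. Since $1\le2(1-e^{-z/R})$ for $z>R$, we get
\[
l_t((R,\infty))\le2\varepsilon_Rw_t,\qquad P_t(y,(R,\infty))\le2\varepsilon_R(1+yw_t).
\]
Let $f$ be as in \eqref{tight}. On $[0,2R]$, both $|L_tf|$ and $|L_tf'|$ are at most $2\varepsilon_Rw_t$. Splitting the integral in $L_t$ at $z=R$, we deduce $|L_t^2f|\le18\varepsilon_Rw_t^2$ on $[0,R]$. So by \eqref{der}, with $u=w_t$, the function $g=P_tf$ satisfies
\[
|g^{(j)}(y)|\le Cu^j\min\{1,\varepsilon_R(1+uy)\},\qquad j=0,1,2 .
\]
Fix $A\ge1$ and estimate \eqref{dynkin} as in Lemma \ref{LM}(iii), in three parts.
\begin{itemize}
\item The jumps $z>A/u$ contribute at most
\[
CN((A/u,\infty))\le CK(u/A)\le CM_x(u/A).
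\]
\item On the event $\{x+S_1\le A/u\}$, the other terms involve $g$ only on $[0,2A/u]$. They contribute at most $CA\varepsilon_RM_x(u)$.
\item On its complement, they contribute at most $C\,\mathbb P(x+S_1>A/u)M_x(u)$.
\end{itemize}
The upper limit in $t$ in \eqref{tight} is thus at most $C(A^{-\alpha}+A\varepsilon_R)$. Letting $R\to\infty$ and then $A\to\infty$ proves the claim.

\emph{Step 4: proof of} (b). Let $\chi_R$ be a smooth function equal to $1$ on $[0,3R]$ and to $0$ on $[3R+1,\infty)$, with $C^2$ norm bounded in $R$. The family $\{\chi_Rf:\|f\|_{C^2}\le1\}$ is relatively compact in the supremum norm. So the convergence in Step 1 is uniform on it. Applying \eqref{tight} to $(1-\chi_R)f$, we conclude that $\|\mu_t-\mu_s\|_*\to0$ as $s,t\to\infty$.

Let $\Delta:=\limsup_{s,t\to\infty}\|\mu_t-\mu_s\|\le2\Gamma$. By \eqref{DF}, \eqref{ratio} and \eqref{shift}, $\Delta\le e^{(\beta-\vartheta)T}\Delta$. Hence $\Delta=0$, and $\mu_t\to\eta$ in total variation.
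\end{proof}

\begin{exmp}\label{ex}
Consider the JCIR process, with $c_0=\sigma^2/(2b)$ as before.

(i) Suppose that $\bar x<\infty$ and $x\ne\bar x$. Then $\alpha=1$, and $e^{bt}(P_t(x,\cdot)-\pi)$ converges to the measure with transform $(\bar x-x)\widehat\pi(\lambda)\lambda/(1+c_0\lambda)$. If $\mathcal E$ denotes the exponential law with mean $c_0$, this gives
\[
\lim_{t\to\infty}e^{bt}d(t,x)=c_0^{-1}|x-\bar x|\,\|\pi-\pi*\mathcal E\|.
\]

(ii) Suppose that $\nu((z,\infty))\sim(\log z)^{-p}$ with $p>1$. Karamata's theorem gives $\Phi(u)\sim(\log(1/u))^{-p}$ as $u\downarrow0$, so $\alpha=0$. For every $x$,
\[
d(t,x)\sim2\int_t^\infty\Phi(w_s)\dd s\sim\frac{2\,t^{1-p}}{(p-1)b^p}.
\]
\end{exmp}

\section{The case of finite $\theta$}\label{S7}

We finally show that the bound \eqref{low2} is sharp for small $\theta$. If $\theta<\infty$, then either $a=0$ and $\gamma_t=0$, or $m$ is finite and $\gamma_t=a\int_0^th_s\dd s=a(1-e^{-Dt})/D$.

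\begin{thm}\label{T5}
Assume $G(1)<\infty$, $b>0$ and $\theta<\infty$. Fix $x\ge0$, and let $q_t$ be given by \eqref{q}.
\begin{enumerate}
\item[(a)] If $\theta<b(1\wedge\kappa(\nu))$, then $d(t,x)\asymp q_t(1)$ for $t>0$.
\item[(b)] If $x\ne\bar x$ and $q^*_t:=\max_{0\le u\le1}q_t(u)G(u)$, then $C^{-1}q_t^*\le d(t,x)\le C(1+t)q_t^*$ for $t>0$.
\end{enumerate}
\end{thm}

\begin{proof}
The lower bound in (a) follows from \eqref{low2} with a suitable fixed $u\le1$. For (b), choose $u_0\in(0,1]$ such that $G(u)\le C|e^{-xu}-e^{-G(u)}|$ on $[0,u_0]$. For $u\in[u_0,1]$ we have $q_t(u)G(u)\le Cq_t(u_0)G(u_0)$. So \eqref{low2} gives the lower bound in (b) too.

For the upper bounds we prove that
\begin{equation}\label{up}
d(t,x)\le C\int_0^1q_t(u)G'(u)\dd u .
\end{equation}
Let $p$ be the law $p_t$ shifted by $-\gamma_t$, so that $\widehat p(\lambda)=q_t(v_t(\lambda))$. From \eqref{Gt}, \eqref{hl} and $v_t'(\lambda)=\Psi(v_t(\lambda))/\Psi(\lambda)$, we get
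\begin{equation}\label{omega}
-\Psi(\lambda)(\log\widehat p)'(\lambda)=\Phi(\lambda)-\Phi(v_t(\lambda))-\gamma_t\Psi(\lambda)=\widehat\omega(\lambda),
\end{equation}
where $\omega:=(\nu Q_t+al_t)-(\nu+\gamma_tm)$. Each of the two brackets has mass at most $\theta$.

Let $W$ be the Stieltjes measure of the scale function of $\Psi$. This is the positive measure with $\widehat W(\lambda)=\lambda/\Psi(\lambda)$ (see \cite[Section 3]{KRM}), and its mass is $1/b$. Put $\zeta:=\omega*W*p$. By \eqref{omega}, the measure $y\,p(\dd y)$ has transform $\widehat\zeta(\lambda)/\lambda$. So on $(0,\infty)$ the law $p$ has the density $\zeta([0,y])/y$, whose distributional derivative is $y^{-1}(\zeta-p)(\dd y)$. For $h>0$ it follows that
\[
\|p*\delta_h-p\|\le2p([0,2h])+\int_{(h,\infty)}\frac hy(|\zeta|+p)(\dd y)\le C\int\frac h{h+y}\,p(\dd y).
\]
In the last step we used that $h/(h+y)$ decreases in $y$ and that $\|\omega*W\|\le2\theta/b$.

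The last integral equals $\int_0^\infty he^{-\lambda h}\widehat p(\lambda)\dd\lambda$. We integrate in $h$ against $Q_t(x,\cdot)$ and against $\pi Q_t$, and substitute $u=v_t(\lambda)$. This gives
\[
d(t,x)\le\|P_t(x,\cdot)-p_t\|+\|\pi-p_t\|\le C\int_0^\infty q_t(u)\big(xe^{-xu}+G'(u)e^{-G(u)}\big)\dd u .
\]
The integral over $(1,\infty)$ is at most $2q_t(1)$. Since $q_t\ge q_t(1)$ and $G'\ge G'(1)>0$ on $(0,1]$, we obtain \eqref{up}.

(a) By \eqref{omega}, $-(\log q_t)'(u)\le\theta/\Psi(u)$. Hence $q_t(w_s)\le e^{\theta s}q_t(1)$ for all $s\ge0$. Substituting $u=w_s$, we see that the integral in \eqref{up} is at most $q_t(1)\int_0^\infty e^{\theta s}\Phi(w_s)\dd s$. The last integral is finite, because $\Phi(w_s)=O(e^{-\alpha bs})$ for every $\alpha<1\wedge\kappa(\nu)$.

(b) Choose $u_1$ with $G(u_1)=e^{-\theta t}G(1)$. Then $G(u_1)\le q_t(1)G(1)\le q_t^*$. Use $q_t\le1$ on $[0,u_1]$ and $q_t\le q_t^*/G$ on $[u_1,1]$. The integral in \eqref{up} is then at most $(1+\theta t)q_t^*$.
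\end{proof}

\end{document}
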